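# A short, computer-free classification of the growth rates of permutation classes below ξ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pantone and Vatter determined all growth rates of permutation classes below ξ ≈ 2.30522. Their proof uses a reconstruction theorem for sum indecomposable permutations and several computer searches. Starting from the same reduction to sum closed classes, we give a proof that uses neither. We code the relevant permutations by words and apply two elementary lemmas on languages.

## 1. Introduction

A *permutation class* $\mathcal C$ is a set of permutations closed under taking patterns. Its *growth rate* is $\lim|\mathcal C_n|^{1/n}$, where $\mathcal C_n$ is the set of members of length $n$. Let $\xi\approx2.30522$ be the positive root of
$$f(x)=x^5-2x^4-x^2-x-1 .$$

For a bounded sequence $s=(s_1,s_2,\dots)$ of nonnegative integers with $s_1=1$, let $\gamma(s)$ be the unique $\gamma\ge1$ with $\sum s_n\gamma^{-n}=1$. In a sequence, $a^j$ means $j$ copies of $a$. An infinite block ends the sequence, and finite sequences are padded with zeros.

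**Theorem 1** (Pantone and Vatter [6, Theorem 8.3]). *The positive growth rates of permutation classes below $\xi$ are exactly the numbers $\gamma(s)$, where $s$ is a head from the table followed by one of its tails. Here $0\le i<\infty$ and $0\le j,k,l\le\infty$.*

| Row | Head | Tails |
|---|---|---|
| 1 | $1$ | $(1^j)$ |
| 2 | $1,1,2$ | $(2^j,1^k)$ |
| 3 | $1,1,2,3$ | $(4^i,3^j,2^k,1^l)$ |
| 4 | $1,1,3$ | $(3,1^j)$ with $j\le5$; $(2^j,1^k)$ |
| 5 | $1,1,2,5$ | $(2)$; $(2,1)$; $(1^j)$ |
| 6 | $1,1,2,4$ or $1,1,2,3,5$ or $1,1,2,3,4,5$ | all members of $\mathcal T$ |
| 7 | $1,1,2,3,4^i,5$ with $i\ge2$ even | members of $\mathcal T$ with at most one $1$ |

*The set $\mathcal T$ consists of*
$$(4,1^j)\text{ with }j\le5,\quad(3,3,2),\quad(3,3,1^j),\quad(3,2^j,1^k),\quad(2^j,1^k).$$

These are the sequences of Tables 3 and 4 of [6], regrouped. If $s_n$ is constant for $n\ge N$, then $\gamma(s)$ is the greatest real root of
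$$x^{N-1}(x-1)\Bigl(1-\sum_{n\ge1}s_nx^{-n}\Bigr)=x^N-x^{N-1}-\sum_{n=1}^N(s_n-s_{n-1})x^{N-n},$$
where $s_0=0$. This gives the polynomials in those tables, up to factors $x$ and $x-1$. For example, $1,1,2,3,4^i,3^\infty$ gives $x^if(x)+1$.

### Previous work

Kaiser and Klazar [4] determined the growth rates below 2, and Vatter [8] determined those below $\kappa\approx2.20557$. Vatter then proved that every neighbourhood of $\xi$ contains uncountably many growth rates, that only countably many lie below $\xi$, and the following.

**Reduction Theorem** (Vatter [9, Theorem 9.7]). *Every growth rate of a permutation class that is less than $\xi$ is the growth rate of a sum closed class.*

The proof in [6], which is the only previous proof of Theorem 1 that I know of, takes this reduction as its starting point. So do we, and it is the only result we import. The problem is then to decide which sequences count the sum indecomposable members of a class. In [6] this takes:

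- a reconstruction theorem for sum indecomposable permutations, whose base case is checked by computer;
- three monotonicity results, proved by case analysis and a further computer check;
- two computer searches using the insertion encoding, over 178 and 173 classes.

### What is new

The theorem is not new, but the proof is. We replace all three steps by one idea: the permutations that matter can be coded by words, so that a class becomes a language closed under three simple moves. The required restrictions then follow from Lemmas 2 and 3. The numerical part reduces to comparisons with three constants. The finite basis theorem of [6] follows in a few lines, in a stronger form.

Lemma 6 is a version of [6, Proposition 4.4] and is proved here in full. The constructions in Section 6.2 are adapted from those in [6].

## 2. Preliminaries

We write $\oplus$ and $\ominus$ for direct and skew sum, and $\delta_n$ for the decreasing permutation of length $n$. An *interval* is a set of entries that is contiguous in both position and value. To *inflate* an entry is to replace it by an interval.

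The *inversion graph* of a permutation has the entries as vertices and the inversions as edges. A nonempty permutation is *(sum) indecomposable* exactly when this graph is connected. The indecomposables of length at most 3 are $1$, $21$, $231$, $312$ and $321$.

A *child* of an indecomposable is an **indecomposable** obtained from it by deleting one entry. In a connected graph, a connected set of vertices can be enlarged one vertex at a time. So every proper indecomposable pattern of an indecomposable is reached by repeatedly taking children.

Call a set $S$ of indecomposables *closed* if it contains the children of its members. Its *profile* is the sequence $s_n=|S_n|$. Sum closed classes are precisely the sets of all direct sums of members of a closed set. Such a class has generating function $1/(1-\sum s_nx^n)$. Put $t=1/\xi$. If the growth rate is below $\xi$, then this generating function converges at $t$, so
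$$\sum_{n\ge1}s_nt^n<1.\tag{1}$$
Conversely, a nonzero bounded profile $s$ gives growth rate $\gamma(s)$, which is below $\xi$ if (1) holds. By the Reduction Theorem, it therefore suffices to prove:

> *The nonzero profiles satisfying (1) are exactly the sequences in the table.*

## 3. Two lemmas on words

A *move* on a word deletes the first letter, the last letter, or one of two equal adjacent letters. A language $L$ over a finite alphabet is *closed* if it is closed under moves. Let $L_k$ be its set of words of length $k$, and let $p_k=|L_k|$.

We use the familiar special-factor argument of combinatorics on words, which goes back to Morse and Hedlund [5]. The pigeonhole principle gives the following.

**(∗)** If $p_{k+1}>p_k$, then there are $u,v\in L_k$ and letters $a\ne b$, $c\ne d$ with $ua,ub,cv,dv\in L$. Hence, for $1\le j\le k$, the set $L_j$ contains two words differing only in their last letter, and two words differing only in their first.

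**Lemma 2.** *If $L$ is closed and $p_k\le\min(3,k)$, then $p_{k+1}\le p_k$.*

*Proof.* Suppose $p_{k+1}>p_k$. Then $k\ge p_k\ge1$, and (∗) gives two pairs of words in $L_k$. So $k\ge p_k\ge2$, and the two pairs are different. Therefore $p_k=3$, $k\ge3$, and the pairs share exactly one word. Swapping $a,b$ or $c,d$ if necessary, we have
$$L_k=\{cwa,\ cwb,\ dwa\},$$
where $w$ is nonempty, $u$ ends in $cw$, and $v$ begins with $wa$.

As $u\in L_k$, we have $cw\in\{wa,wb\}$, so every letter of $w$ is $c$. As $v\in L_k$, we have $wa\in\{cw,dw\}$, so every letter of $w$ is $a$. Thus $L_k=\{a^k,a^{k-1}b,da^{k-1}\}$ with $b,d\ne a$, and
$$L_{k+1}\subseteq\{a^{k+1},\ a^kb,\ da^k,\ da^{k-1}b\}.$$
A move turns the last word into $da^{k-2}b\notin L_k$. So $p_{k+1}\le3$, a contradiction. ∎

**Lemma 3.** *Let $L$ be a closed binary language with $p_2=3$.*

1. *We have $p_3\le5$.*
2. *If $p_3=4$, then $p_4\le5$.*
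3. *If $p_3=p_4=4$ and $p_k\ge5$ for some $k$, then $k$ is odd, $p_k=5$, and no two consecutive terms of $p$ both equal $1$.*

*Proof.* Call a family of words $x_{a,b}$ ($a,b\ge0$) a *ladder* if lowering either index by one is achieved by a move. If $L$ omits $x_{a,b}$, then every $x_{i,j}\in L$ has $i<a$ or $j<b$. In that case $L$ contains at most $a+b$ words of the ladder of each length.

After exchanging the letters if necessary, $L$ omits $10$ or $11$. If it omits $10$, then it lies in the ladder $0^a1^b$. So $p_k\le k+1$, and $p_4=4$ forces $p_k\le4$ for all $k$. All three assertions follow.

Suppose $L$ omits $11$. Then $L_3\subseteq\{000,001,010,100,101\}$, which proves part 1. Now let $p_3=4$. Up to reversal there are four cases. In the first three, the hypothesis of part 3 cannot hold.

*$100$ is omitted.* Every word consists of $0^a$ followed by the first $b$ letters of $1010\cdots$. These words form a ladder, and we finish as for $0^a1^b$.

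*$101$ is omitted.* Shortening runs shows that no word has two 1s. So each word is $0^k$ or lies in the ladder $0^a10^b$, and $p_4\le5$. If $p_4=4$, then $L$ omits either $0000$ or some $0^a10^b$ with $a+b=3$. Either way, $p_k\le4$ for all $k$.

*$010$ is omitted.* All letters other than the first and last are 0, so $p_k\le4$ for all $k$.

*$000$ is omitted.* Then $L_4\subseteq\{0100,0101,0010,1010,1001\}$, so $p_4\le5$. Assume the hypothesis of part 3. Then $p$ increases at some length beyond 4. By (∗), $L_4$ contains the pairs $\{0100,0101\}$ and $\{0010,1010\}$, so it omits $1001$.

Thus $00$ occurs only at the ends of words. Removing the first and last letters from a word of length $k\ge3$ therefore leaves one of the two alternating words. A removed letter next to a 1 must be 0. Hence $p_k\le4+1$ for odd $k$, and $p_k\le2+2$ for even $k$.

Finally, suppose $p_j=p_{j+1}=1$, so that $j>4$. Deleting the first or the last letter of the word of length $j+1$ gives the same result, so this word is constant. This is impossible, as $000$ and $11$ are omitted. ∎

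## 4. Coding indecomposables by words

Let $X$ be a set of indecomposables of length at least 2. A *code* on $X$ assigns distinct words to the members of $X$ so that:

- a permutation of length $n$ receives a word of length $n-2$;
- every move on the word of $\pi$ gives the word of a child of $\pi$ lying in $X$.

We do not require every child to arise from a move. If $S$ is closed, then the words of $S\cap X$ form a closed language, and
$$p_{n-2}\le s_n,\quad\text{with equality if }S_n\subseteq X.\tag{2}$$

The descriptions underlying the next lemma are classical. See Simion and Schmidt [7] for permutations avoiding two patterns of length 3, Billey, Jockusch and Stanley [3] for 321-avoiders and skew shapes, and Acan and Hitczenko [1] for permutations whose graph is a tree. We derive what we need.

**Lemma 4.** *Let $\rho\in\{231,312,321\}$. Exactly five indecomposables of length 4 avoid $\rho$. If $\rho'$ is any one of them, then the indecomposables of length at least 2 avoiding $\rho$ and $\rho'$ have a binary code.*

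*Proof.* Taking inverses exchanges 231 and 312, so there are two cases.

**Case $\rho=312$.** In a 312-avoider, every entry before 1 is smaller than every entry after 1. So the indecomposable 312-avoiders are the permutations $\sigma\ominus1$ with $\sigma$ avoiding 312. In particular, $\rho'=\theta\ominus1$ for one of five patterns $\theta$ of length 3.

It suffices to code each $\sigma$ of length $k+1$ that avoids 312 and $\theta$ by a word of length $k$, so that each move is achieved by deleting an entry.

- **$\theta=132$.** Each entry after the first lies above all earlier entries or below them all. Record which. Deleting the entry deletes its letter.

- **$\theta=213$.** Each of the values $1,\dots,k$ lies to the left of all larger values or to the right of them all. Record which. Deleting the value deletes its letter.

- **$\theta=231$ or $321$.** Each sum component of $\sigma$ is $\alpha\ominus1$, where $\alpha$ is decreasing if $\theta=231$ and increasing if $\theta=321$. So the lengths of the components determine $\sigma$. For each two adjacent entries, write 1 if they lie in the same component and 0 otherwise. Every move shortens one component, possibly to nothing.

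- **$\theta=123$.** Repeatedly remove the last entry of $\sigma$ as long as it is the least. What remains is empty or decomposable, and a decomposable 123-avoider is a sum of two decreasing permutations. So either $\sigma=\delta_{k+1}$, which we code by $0^k$, or
$$\sigma=(\delta_{a+1}\oplus\delta_{c+1})\ominus\delta_{b-1}\qquad(a,c\ge0,\ b\ge1),$$
which we code by $0^a1^b0^c$. A move lowers one exponent, and we delete an entry of the corresponding part. The exception is when $b$ falls to 0. Then $a=0$ or $c=0$, and deleting a singleton summand leaves a decreasing permutation, as required.

**Case $\rho=321$.** Let $\pi$ be an indecomposable 321-avoider of length $n\ge2$. Each entry is either *upper* (the larger entry in all its inversions) or *lower* (the smaller in all). The $h$ upper entries increase, as do the $c$ lower entries.

Draw a diagram with a cell in row $i$ and column $j$ when the $i$th upper and $j$th lower entries form an inversion. Row $i$ is an interval $[l_i,r_i]$, where $l_i-1$ lower entries lie to the left of the $i$th upper entry and $r_i$ lie below it. The sequences $(l_i)$ and $(r_i)$ are weakly increasing. They say how the two kinds of entries interleave in position and in value, so they determine $\pi$. Connectedness says that
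$$l_1=1,\qquad l_{i+1}\le r_i,\qquad r_h=c.$$
Conversely, any such pair of sequences defines two interleavings, and hence an indecomposable 321-avoider. Deleting an entry deletes its row or column.

For $n=4$ the diagrams are a row (4123), a column (2341), a square (3412), and two L shapes (3142 and 2413). Up to inverses, there are three choices of $\rho'$.

- **$\rho'=3412$.** Consecutive rows share exactly one column. So the diagram is a path of $n-1$ cells, taking steps right (0) or down (1). Call $\pi$ a *ribbon*, and code it by these $n-2$ steps. Every binary word occurs.

  The inversion graph is a tree, whose leaves are the rows and columns having just one cell. These cells are the ends of the path and the cells between two equal steps. Hence *the children of a ribbon of length at least 3 are given exactly by the moves on its word.*

- **$\rho'=3142$.** If $l_i<l_{i+1}$, then rows $i,i+1$ and columns $l_i,l_{i+1}$ form 3142. So every $l_i$ is 1. Use the word with $c-1$ zeros and $h-1$ ones in which the $i$th one is preceded by $r_i-1$ zeros. Deleting row $i<h$ deletes the $i$th one, and deleting column $j+1$ deletes the $j$th zero. The full first column and full last row keep the graph connected.

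- **$\rho'=4123$.** Every row has at most two cells. Suppose that $a_j\ge0$ rows equal $\{j\}$ and $b_j\ge1$ rows equal $\{j,j+1\}$. The word
$$0^{a_1+1}1^{b_1}0^{a_2+1}\cdots1^{b_{c-1}}0^{a_c+1}$$
has length $n$ and determines $\pi$. Remove its first and last letters to get the code. A move lowers some $a_j$ or $b_j$, and we delete a corresponding row. The exception is when $b_j$ falls to 0, which can happen only at an end, say with $a_1=0$ and $b_1=1$. Then we delete column 1. The row $\{1,2\}$ becomes a row $\{2\}$, so $010^{a_2+1}$ becomes $0^{a_2+2}$, as required. ∎

We need one further code. A ribbon with nonempty word $w$ has two *ends*: the leaves belonging to the first and last cells of its path. Inflate them by $\delta_{a+1}$ and $\delta_{b+1}$ respectively, where $a,b\ge0$, and give the result the ternary word $2^aw2^b$. Give $\delta_{k+2}$ the word $2^k$. Call all these permutations *capped*.

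**Lemma 5.** *This is a code on the capped permutations.*

*Proof.* In a tree with at least three vertices, no two adjacent vertices have the same other neighbours. So contracting the maximal decreasing intervals recovers the ribbon, $a$ and $b$. Thus words and permutations correspond bijectively.

Deleting a 2 is achieved by shrinking a decreasing interval. A move that deletes a letter of $w$ is achieved by deleting an uninflated leaf of the ribbon. If $|w|\ge2$, any inflated end remains the corresponding end. If $|w|=1$, the result is decreasing, as required. ∎

**Lemma 6.** *Let $\pi$ be an indecomposable of length at least 3 with at most two children. Then either $\pi$ is capped, or it has two children and equals $\alpha\ominus\beta$ with $\alpha,\beta$ nonempty and monotone.*

*Proof.* Suppose that deleting position $i$ gives the same permutation as deleting position $j>i$. Then $\pi(i),\dots,\pi(j-1)$ and $\pi(i+1),\dots,\pi(j)$ are order isomorphic, and corresponding terms compare in the same way with every entry outside positions $i,\dots,j$. Hence $\pi(i),\dots,\pi(j)$ is a monotone interval.

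The union of two intersecting monotone intervals is a monotone interval. So the maximal ones, called *blocks*, partition $\pi$, and deletions from different blocks give different permutations. Contract the blocks to obtain an indecomposable $\mu$.

If $|\mu|=1$, then $\pi$ is decreasing. If $|\mu|=2$, then $\pi=\alpha\ominus\beta$ with blocks $\alpha$ and $\beta$. When one block is a singleton, the other is increasing by maximality, so $\pi$ is a ribbon. Otherwise, shrinking either block gives a child.

Let $|\mu|\ge3$. A block yields a child if it has more than one entry or is a non-cut vertex of the graph of $\mu$. So that graph has at most two non-cut vertices. It is therefore not a cycle. It also has no vertex of degree at least 3, since otherwise it would have a spanning tree with at least three leaves.

Thus the graph is a path, $\mu$ is a ribbon, and only its ends are inflated. Inflating an end by an increasing permutation just repeats the first or last letter of the ribbon's word. Hence $\pi$ is capped. ∎

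## 5. Restrictions on profiles

**Proposition 7.** *Let $S$ be a closed set with profile $s$.*

**(a)** *If $s_n\le\min(2,n-2)$, then $s_{n+1}\le s_n$.*

**(b)** *If $s_3\le2$, then $s_4\le5$. If moreover $s_4\le4$, then $s_n\le\min(3,n-2)$ implies $s_{n+1}\le s_n$.*

**(c)** *If $s$ begins $1,1,2,3,4^i$, then $s_{i+5}\le5$. If equality holds and $i\ge2$, then $i$ is even and no two consecutive later terms both equal $1$.*

*Proof.* If $s_3\le2$, then all members of $S$ avoid some $\rho$ as in Lemma 4, so $s_4\le5$. If also $s_4\le4$, then they all avoid some $\rho'$ as well. By (2), there is then a closed binary language with $p_k=s_{k+2}$ for all $k\ge0$. Lemmas 2 and 3 give (b) and (c).

For (a), it suffices to show that $S_{n+1}$ lies in a set that has a code, since then (2) and Lemma 2 give
$$s_{n+1}=p_{n-1}\le p_{n-2}\le s_n.$$
If every member of $S_{n+1}$ is capped, use Lemma 5.

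Otherwise, by Lemma 6, some $\pi=\alpha\ominus\beta\in S_{n+1}$ with $\alpha,\beta$ monotone has two children. These make up all of $S_n$, and $n\ge4$. So every indecomposable pattern of length 3 or 4 in a member of $S_{n+1}$ is a pattern of $\pi$. Each such pattern is obtained by shortening $\alpha$ and $\beta$ while keeping both nonempty. There are therefore at most two of length 3 and at most three of length 4, and Lemma 4 supplies a code. ∎

## 6. Proof of Theorem 1

### 6.1. The possible profiles

As in Bevan [2], we read sequences as expansions in a non-integer base. Write
$$[\tau]=\tau_1+\tau_2t+\tau_3t^2+\cdots,\qquad e=(1,1,2,3,4^\infty).$$
The equation $f(\xi)=0$ says that $\sum e_nt^n=1$, or equivalently $[e]=\xi$. Put
$$B=[4^\infty]-[e]=[3,3,2,1].$$
Substitution in $1-2x-x^3-x^4-x^5$ gives $0.4337<t<0.4339$, which suffices for every estimate below. In particular, $4.758<B<4.760$ and $2.45<B-\xi<2.46$.

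Let $s$ be a nonzero profile satisfying (1). Then $s_1=1$ and $s\ne e$. Let $m\ge2$ be the first index with $s_m\ne e_m$.

**Suppose $s_m<e_m$.** This says that $s_m\le\min(3,m-2)$. By Proposition 7(a) if $m\le4$, and by 7(b) if $m\ge5$, the sequence is weakly decreasing from $s_m$ on. These are the sequences in rows 1–3. All of them satisfy (1), since they are termwise at most $e$ and differ from it.

**Suppose $s_m>e_m$.** Call $s_1,\dots,s_m$ the head, and call the rest the tail $\tau$. Subtracting $\sum e_nt^n=1$ shows that (1) is equivalent to
$$[\tau]<[e_{m+1},e_{m+2},\dots]-(s_m-e_m)\xi .$$
Since $s_2\le1$ and $s_3\le3$, Proposition 7(b) and (c) leave only these heads.

| Head | Condition (1) |
|---|---|
| $1,1,2,4$ or $1,1,2,3,4^i,5$ | $[\tau]<B$ |
| $1,1,3$ | $[\tau]<B-1$ |
| $1,1,2,5$ | $[\tau]<B-\xi$ |

In the three lines, $\tau_1$ is at most 4, 3 and 2 respectively. If equality holds in either of the first two lines, then $\tau_2\le1$, because $2t>B-4$. In every case, Proposition 7(a) and (b) now show that **the tail is weakly decreasing**. It remains to list the weakly decreasing tails below each bound.

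We have
$$[4,1^5]<4.755<B<4.760<[4,1^6],$$
$$[3,3,2]<[3,3,2,1]=B<4.86<[3,3,3],$$
$$[3,3,1^\infty]<4.64,\qquad[3,2^\infty]<4.54.$$
So the weakly decreasing tails with $[\tau]<B$ are exactly those in $\mathcal T$. Together with Proposition 7(c), this gives rows 6 and 7.

Subtracting 1 from these estimates gives $[3,1^5]<B-1<[3,1^6]$ and $[2^\infty]<B-1$. This gives row 4.

Finally,
$$[1^\infty]<[2,1]<2.44<B-\xi<2.62<[2,1,1]<[2,2],$$
which gives row 5.

Thus every nonzero profile satisfying (1) is in the table, and every sequence in the table satisfies (1).

### 6.2. Every listed sequence is a profile

The children of ribbons are given exactly by moves. So any nonempty closed binary language gives a closed set: take its ribbons together with the permutation $1$. The profile is $1,p_0,p_1,p_2,\dots$.

**Rows 1–6.** List the $k+1$ words of length $k$ with at most one 1 in the order
$$0^k,\quad10^{k-1},\quad010^{k-2},\quad\dots,\quad0^{k-1}1.$$
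A move takes the $j$th word of a list to one of the first $j$ words of the preceding list. So we get a closed language by taking whole lists up to some length, and then initial segments of weakly decreasing size. This realizes every sequence with
$$s_1=1,\qquad s_n=n-1\quad(2\le n\le m),\qquad m\ge s_{m+1}\ge s_{m+2}\ge\cdots .$$
This covers rows 1–3 and the head $1,1,2,3,4,5$.

For the other heads, use the same construction with the required tail, and add permutations of length $m$ as follows.

- For $1,1,3$, take $m=3$ and add 321.
- For $1,1,2,4$ or $1,1,2,5$, take $m=4$ and add one or both of the two remaining indecomposable 321-avoiders of length 4.
- For $1,1,2,3,5$, take $m=5$ and add the ribbon with word $101$.

In each case, the children of the added permutations are already present.

**Row 7.** Let $A_k=0101\cdots$ and $\bar A_k=1010\cdots$ have length $k$. Let $H_k=0A_{k-1}$, and let $H_k^r$ be its reverse. Take all words of length at most 2 except $11$. For each $k\ge3$, take the first $\min(4,s_{k+2})$ words of the list
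$$A_k,\quad\bar A_k,\quad H_k,\quad H_k^r.$$
Add the word $0A_{i+1}0$, of length $i+3$.

A move takes $H_k$ to $H_{k-1}$ or to an alternating word, and similarly for $H_k^r$. It takes alternating words to alternating words. Since $i$ is even, it takes $0A_{i+1}0$ to $H_{i+2}$ or $H_{i+2}^r$. The tail is weakly decreasing and has at most one 1, so all the required shorter words are present. The language is closed and gives the profile $s$.

This proves Theorem 1. ∎

## 7. Finite bases

A class is *finitely based* if it is defined by avoiding finitely many patterns. Pantone and Vatter [6, Theorem 9.1] showed that every growth rate at most $\xi$ is attained by a finitely based class. We obtain slightly more.

**Corollary 8.** *Every sum closed class of growth rate below $\xi$ is finitely based. Also, $\xi$ is the growth rate of a finitely based class.*

*Proof.* Let $S$ be the set of indecomposables of the class. By the table, its profile is constant from some $N\ge5$ on. Moreover, either $s_N\le2$, or $s_N=3$ and $s$ begins $1,1,2,3$.

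Consider the class avoiding all indecomposables of length at most $N$ that are not in $S$. It is sum closed, and its set $S'$ of indecomposables contains $S$ and agrees with $S$ up to length $N$. Proposition 7 gives $|S'_n|\le s_N=|S_n|$ for $n\ge N$. So $S'=S$, and the two classes coincide.

The first construction in Section 6.2 also realizes $1,1,2,4,3,3,2,1$. Its tail has $[\tau]=B$, so its growth rate is $\xi$. Its class is finitely based by the same argument, with $N=9$. ∎
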